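\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\rD}{\overline{\Delta}}
\newcommand{\rA}{\overline{A}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Prim}{Prim}
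\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\standing}[1]{\begin{center}\fbox{\parbox{0.8\textwidth}{\centering #1}}\end{center}}

\title{\textsc{Structure theory of homotopy Hopf algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe homotopy coherent cocommutative Hopf algebras in characteristic zero, with no boundedness or finiteness assumption. In any rational stable $\infty$-category, we determine the image of the enveloping algebra functor, by a criterion that can be checked in the homotopy category. Over an algebraically closed field, we show that every Hopf algebra is an extension of a group algebra by an enveloping algebra, and we classify these extensions. In contrast with the Cartier--Gabriel--Kostant theorem, they need not split. They split exactly when the Hopf algebra has a strict differential graded model.
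\end{abstract}

\tableofcontents

\section{Introduction}

This article is about cocommutative Hopf algebras whose axioms hold up to coherent homotopy. We prove the homotopical forms of the two classical structure theorems of characteristic zero, and we find which part of the second one is lost.

\subsection{Mathematical context}

\subsubsection{Discrete Hopf algebras are understood}

Over a field $k$ of characteristic zero, the theorem of Milnor and Moore~\cite{MM} has two halves. The enveloping algebra functor $\U$ is fully faithful, and its image consists of the conilpotent cocommutative Hopf algebras.

The theorem of Cartier, Gabriel and Kostant~\cite{Ca,Ko} removes conilpotence. If $k$ is algebraically closed, every cocommutative Hopf algebra is a semi-direct product $\U(\g)\rtimes k[\Gamma]$, where $\g$ is its Lie algebra of primitive elements and $\Gamma$ is its group of grouplike elements.

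\subsubsection{Homotopy Hopf algebras are not}

The chains on a loop space, and the distributions on a derived formal group, are group objects in an $\infty$-category of $\mathsf{E}_\infty$-coalgebras. In the second example they are in general unbounded, and they live in a category of sheaves.

In this setting, Gaitsgory and Rozenblyum proved the first half of the Milnor--Moore theorem: $\U$ is fully faithful in every rational stable $\infty$-category~\cite[Ch.~6, Theorem 4.4.6]{GR}. Heine gave another proof and recovered the classical theorem from it~\cite{Hei}.

The second half is known for connected complexes, by the work of Quillen~\cite{Qu}; see also Anick~\cite{An} and Ching--Harper~\cite{CH}. Without connectivity, Heuts identifies the counit of Koszul duality with a conilpotent cocompletion~\cite{Heu}, which is an invariant of the whole coherent structure. To our knowledge, the image of $\U$ has remained undetermined, even for unbounded complexes over a field, and no homotopical form of the Cartier--Gabriel--Kostant theorem has been proved. These are the two problems that we solve.

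\subsubsection{Using weights and complete Lie algebras}

A coherent coalgebra has infinitely many higher coproducts, and none of them has to vanish on a given class. So conilpotence of the homology does not provide a coradical filtration. Likewise, a grouplike homology class is only the first of infinitely many pieces of data needed to define a morphism from $k$.

We deal with the first difficulty through the squaring map of the group, which is a coherent endomorphism of the coalgebra. Its eigenvalues can be computed in the homotopy category, by the method that Cartier~\cite{Ca} and Patras~\cite{Pa} use for the classical theorem; see also Fresse~\cite{Fr}. The eigenvalues then give a coherent grading. Obtaining a grading from an endomorphism is an idea of Sullivan~\cite{Su}, also used by Petersen~\cite{Pe}.

We deal with the second difficulty through the complete cobar construction of Le Grignou and Lejay~\cite{LL} and the rectification theorem of Petersen, Roca i Lucio and Yalin~\cite{PRY}. They reduce it to a Maurer--Cartan equation, which we solve by obstruction theory in the style of Halperin and Stasheff~\cite{HS}.

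\subsection{Mathematical content}

Let $A$ be a Hopf algebra, $\rA$ its augmentation ideal, and $\psi$ the composite of the coproduct and the product.

\begin{introthm}[\ref{thm:mm}]
In a rational stable presentably symmetric monoidal $\infty$-category, $A$ is the enveloping algebra of a Lie algebra if and only if $\rA$ vanishes after inverting $\psi-2^n$ for all $n\geq 1$. In the compactly generated case, this holds if and only if $A$ is conilpotent in the homotopy category.
\end{introthm}

In particular, over a field, $A$ is an enveloping algebra exactly when its homology is primitively generated. Over a Noetherian ring, the condition can be checked on residue fields~[\ref{cor:fibres}].

We then work over an algebraically closed field $k$ of characteristic zero. Let $\Gamma$ be the group of grouplike classes in $\HH_0A$ and let $\g$ be the Lie algebra of derived primitives. A third invariant appears: the space $G$ of coalgebra morphisms $k\to A$, which is a group up to coherent homotopy.

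\begin{introthm}[\ref{thm:cgk}]
Every Hopf algebra $A$ is an extension of $k[\Gamma]$ by $\U(\g)$, and is equivalent to $k[\Gamma]\otimes\Sym\g$ as a coalgebra. One has $\pi_0G\cong\Gamma$ and $\pi_nG\cong\HH_n\g$ for $n\geq1$.
\end{introthm}

\begin{introthm}[\ref{thm:classification}]
The Hopf algebras with given $\Gamma$ and $\g$ are classified by pointed maps $\B\Gamma\to\B\!\Out(\g)$. Here $\Out(\g)$ is the homotopy quotient of $\Aut(\g)$ by the group of points of $\U(\g)$.
\end{introthm}

\begin{introthm}[\ref{thm:strict}]
The following are equivalent:
\begin{itemize}
\item $A$ is equivalent to a strict cocommutative dg Hopf algebra;
\item the morphism of groups $G\to\Gamma$ has a section;
\item $A\simeq\U(L)\rtimes k[\Gamma]$ for a dg Lie algebra $L$ with an action of $\Gamma$.
\end{itemize}
\end{introthm}

In \S\ref{sec:counter} we give a Hopf algebra with homology $k[\Z^3]\otimes\Lambda(x)$ for which these conditions fail.

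\subsection{Notations and terminology}

\begin{itemize}
\item All coalgebras and Hopf algebras are cocommutative. They are homotopy coherent unless we call them \emph{graded}, \emph{strict} or \emph{dg}, or place them in a homotopy category.
\item Degrees are homological, and $\HH_\ast$ denotes homology.
\item For a space $X$, we write $k[X]$ for its coalgebra of chains.
\item A group in spaces means a grouplike $\mathsf{E}_1$-monoid.
\end{itemize}

\subsection{Standard hypotheses}

We fix a symmetric monoidal $\infty$-category $(\C,\otimes,\one)$ which is stable, presentable and $\Q$-linear, and whose tensor product preserves colimits in each variable. Its homotopy category is written $\h\C$. The main example is the derived $\infty$-category $\D(k)$ of unbounded complexes over a field of characteristic zero.

\section{Coalgebras and Hopf algebras}

\subsection{Definitions}

The $\infty$-category of coalgebras is $\Cog(\C)=\mathrm{CAlg}(\C^\op)^\op$. It is presentable, and the forgetful functor to $\C$ is conservative and preserves colimits~\cite[\S3.1]{Ell}. Its finite products are given by the tensor product.

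A coaugmented coalgebra $T$ splits as $\one\oplus\overline T$, and $T\mapsto\overline T$ is an equivalence with non-counital coalgebras~\cite[5.4.4.10]{HA}. Let $\triv V$ be $\one\oplus V$ with the trivial reduced coproduct. The functor $\triv$ has a right adjoint $\Prim$, which comes with a natural map $\Prim T\to\overline T$.

A \emph{Hopf algebra} is a group object $A$ of $\Cog(\C)$. It defines an ordinary Hopf algebra in $\h\C$, where we write
\[
\rD^n:\rA\longrightarrow\rA^{\otimes n}
\qquad\text{and}\qquad
m^n:\rA^{\otimes n}\longrightarrow\rA
\]
for the iterated reduced coproduct and the iterated product. Let $\Sym^nV$ be the image of the symmetriser on $V^{\otimes n}$. In $\h\C$, the object $\Sym V=\bigoplus_{n\geq0}\Sym^nV$ is a coalgebra for the unshuffle coproduct.

We shall use the following result.

\begin{theorem}[{\cite[Ch.~6, 1.7.2, 4.2.4, 4.4.6, 6.1.2]{GR}; see also~\cite{Hei}}]
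\label{thm:gr}
There is an adjunction $\U:\Lie(\C)\rightleftarrows\Hopf(\C):\Prim$, whose right adjoint lifts the functor of primitives, with the following properties.
\begin{enumerate}
\item The functor $\U$ is fully faithful.
\item The coaugmented coalgebra $\U(\g)$ depends only on the underlying object of $\g$. In $\h\C$ it is $\Sym\g$, and $\g\simeq\Prim\U(\g)\to\U(\g)$ is the inclusion of $\Sym^1\g$.
\item For $\C=\D(k)$, under the presentation of $\Lie(\C)$ by dg Lie algebras, $\U$ is induced by the classical enveloping Hopf algebra.
\end{enumerate}
\end{theorem}

We also write $\Sym\g$ for the coherent coalgebra of item~2.

\subsection{Adams operations}

For $j\geq1$, let $\psi^j:A\to A^{\otimes j}\to A$ be the $j$-th power map of the group $A$. It is an endomorphism of coaugmented coalgebras. We set $\psi=\psi^2$.

In $\h\C$, the map $\psi^j$ is the $j$-th convolution power of the identity. Hence $\psi^i\psi^j=\psi^{ij}$, and on $\rA$ the binomial formula gives
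\begin{equation}\label{eq:binomial}
\psi^j=\sum_{i=1}^{j}\binom ji\,m^i\rD^i .
\end{equation}

\begin{lemma}\label{lem:adams}
Let $x:K\to\rA$ be a morphism of $\h\C$ with $\rD^{n+1}x=0$. Then $x=x_1+\dots+x_n$, where
\[
\psi x_i=2^ix_i\qquad\text{and}\qquad x_n=\frac1{n!}\,m^n\rD^nx .
\]
In particular $(\psi-2)(\psi-4)\cdots(\psi-2^n)x=0$.
\end{lemma}

\begin{proof}
By~\eqref{eq:binomial}, $\psi^jx$ is a polynomial in $j$ of degree at most $n$, with no constant term. Write it $\sum_{i=1}^nj^ix_i$. The coefficient $x_n$ is the stated one, and $j=1$ gives $x=\sum x_i$. Comparing coefficients in $\psi\psi^jx=\psi^{2j}x$ gives $\psi x_i=2^ix_i$.
\end{proof}

\subsection{Weights}

Let $\C^t=\Fun(\B\N,\C)$ be the $\infty$-category of pairs $(X,t)$, where $t$ is an endomorphism of $X$. These are the $\Q[t]$-modules in $\C$. We use the tensor product $(X\otimes Y,t\otimes t)$.

The mapping spectrum from $(X,t)$ to $(Y,t)$ is the fibre of $f\mapsto tf-ft$ on the mapping spectrum from $X$ to $Y$. In particular, a morphism that commutes with $t$ in $\h\C$ lifts to $\C^t$.

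\begin{definition}
An object $X$ of $\C^t$ has \emph{weight $n\geq0$} if $X[(t-2^n)^{-1}]=0$. It has \emph{positive weights} if $S^{-1}X=0$, where $S\subset\Q[t]$ is the multiplicative set generated by the $t-2^n$ for $n\geq1$. A Hopf algebra $A$ has \emph{positive weights} if $(\rA,\psi)$ does.
\end{definition}

Localisations are computed by telescopes, so these conditions depend only on the class of $t$ in $\h\C$. Let $X^{(n)}$ be the fibre of $X\to X[(t-2^n)^{-1}]$. This is an exact functor of $X$ which preserves colimits.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item The objects of weight $n$ form the smallest stable subcategory of $\C^t$ which is closed under colimits and contains the objects $(Y,2^n)$.
\item The tensor product of objects of weights $m$ and $n$ has weight $m+n$.
\item On an object of weight $m\neq n$, the map $t-2^n$ is invertible. If $X$ has weight $n$ and $Y$ is a sum of objects of other weights, the mapping spectrum from $X$ to $Y$ vanishes.
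\item If $X$ has positive weights, then $X\simeq\bigoplus_{n\geq1}X^{(n)}$, and $X^{(n)}$ has weight $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_n=\Q[t,(t-2^n)^{-1}]/\Q[t]$, so that $X^{(n)}=E_n\otimes_{\Q[t]}X[-1]$. The module $E_n$ has an exhaustive filtration with quotients $\Q[t]/(t-2^n)$. So $X^{(n)}$ belongs to the subcategory described in item~1. Conversely, every object of that subcategory has weight $n$. This proves item~1.

Items~2 and~3 can now be checked on the generators. For the last claim of item~3, the mapping spectrum from $(Z,2^n)$ to $Y$ is the fibre of $t-2^n$ acting on maps from $Z$ to $Y$, and $t-2^n$ is invertible on $Y$.

Partial fractions give an exact sequence
\[
0\longrightarrow\Q[t]\longrightarrow S^{-1}\Q[t]\longrightarrow\bigoplus_{n\geq1}E_n\longrightarrow0 .
\]
Tensoring it with $X$ gives item~4.
\end{proof}

\section{The Milnor--Moore theorem}

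This section is devoted to the following theorem.

\begin{theorem}\label{thm:mm}
For a Hopf algebra $A$ in $\C$, the following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] the counit $\U(\Prim A)\to A$ is an equivalence;
\item[\textup{(b)}] $A$ is the enveloping algebra of a Lie algebra;
\item[\textup{(c)}] in $\h\C$, the coaugmented coalgebra $A$ is isomorphic to $\Sym V$ for some $V$;
\item[\textup{(d)}] $A$ has positive weights.
\end{enumerate}
If $\C$ is compactly generated, they are also equivalent to:
\begin{enumerate}
\item[\textup{(e)}] every morphism from a compact object to $\rA$ is annihilated by $\rD^n$ for some $n$.
\end{enumerate}
\end{theorem}

\subsection{The strategy}

The main implication is from (d) to (a). We first promote the decomposition into weights to a coherent grading of the coalgebra $A$. We then show that this graded coalgebra is cofree. Since the cogenerators have weight one, cofreeness can be checked in $\h\C$. This identifies $\Prim A$ with the weight one part of $A$, which is enough to conclude.

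We begin with the implication from (c) to (d), in a more precise form.

\subsection{Symmetric coalgebras}

\begin{proposition}\label{prop:sym}
Suppose that $A\cong\Sym V$ as a coaugmented coalgebra in $\h\C$. Then $A$ has positive weights, and $V\to\rA\to\rA^{(1)}$ is an equivalence.
\end{proposition}

\begin{proof}
Let $F_n=\bigoplus_{1\leq j\leq n}\Sym^jV$, and let $\iota_n$ be the inclusion of $\Sym^nV$. The map $\rD^n$ vanishes on $F_{n-1}$. It is a split monomorphism on $\bigoplus_{j\geq n}\Sym^jV$. Indeed, when followed by the usual product of $\Sym V$, it acts on $\Sym^jV$ by the number of surjections from $j$ points to $n$ points. So every morphism to $\rA$ annihilated by $\rD^n$ factors through $F_{n-1}$.

Since $\rD^2\iota_1=0$, formula~\eqref{eq:binomial} gives $\psi\iota_1=2\iota_1$. The map $\rD^n\iota_n$ factors through $V^{\otimes n}$, and $\psi$ is a morphism of coalgebras. Hence
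\[
\rD^n(\psi-2^n)\iota_n=(\psi^{\otimes n}-2^n)\rD^n\iota_n=0,
\]
and $(\psi-2^n)\iota_n$ factors through $F_{n-1}$.

Choose such a factorisation for each $n$. These choices make $F_1\to F_2\to\cdots$ a sequence in $\C^t$, with $F_n/F_{n-1}\simeq(\Sym^nV,2^n)$. Its colimit is $\rA$, with an endomorphism that agrees with $\psi$ on each summand, and is therefore homotopic to $\psi$. Both claims follow by applying the functors $S^{-1}$ and $(-)^{(1)}$ to this filtration.
\end{proof}

\subsection{The coherent grading}

Let $\Gr(\C)$ be the $\infty$-category of $\N$-indexed sequences in $\C$, with the convolution product. The direct sum $\Gr(\C)\to\C$ is symmetric monoidal. For a Hopf algebra with positive weights, we write $A^{(0)}=\one$ and $A^{(n)}=\rA^{(n)}$ for $n\geq1$.

\begin{proposition}\label{prop:grading}
If $A$ has positive weights, the coaugmented coalgebra $A$ lifts to a coaugmented coalgebra in $\Gr(\C)$ with components $A^{(n)}$.
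\end{proposition}

\begin{proof}
Let $\mathcal G\subset\Gr(\C^t)$ be the full subcategory of sequences whose $n$-th term has weight $n$. It is a symmetric monoidal subcategory, and the direct sum $\mathcal G\to\C^t$ is fully faithful~[\ref{lem:weights}]. So coaugmented coalgebras in $\mathcal G$ are the same as coaugmented coalgebras in $\C^t$ whose underlying object is in the image of $\mathcal G$.

Since $\psi$ is an endomorphism of coaugmented coalgebras, $(A,\psi)$ is a coaugmented coalgebra in $\C^t$. Its underlying object $(\one,1)\oplus(\rA,\psi)$ is in the image of $\mathcal G$~[\ref{lem:weights}]. We lift it to $\mathcal G$ and forget $t$.
\end{proof}

\subsection{Cofreeness}

Suppose that $A$ has positive weights. Let $V=A^{(1)}$, and let $\iota_n$ be the inclusion of $A^{(n)}$ in $\rA$. Because of the grading, $\rD^{n+1}\iota_n=0$ and $\rD^n\iota_n$ factors through a symmetric map
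\[
\varphi_n:A^{(n)}\longrightarrow V^{\otimes n}.
\]

\begin{lemma}\label{lem:phi}
The map $\varphi_n$ identifies $A^{(n)}$ with $\Sym^nV$.
\end{lemma}

\begin{proof}
Write $\iota_n=x_1+\dots+x_n$ as in Lemma~\ref{lem:adams}. The product of the $\psi-2^i$ for $i\leq n$ vanishes on $A^{(n)}$, and the factors with $i<n$ are invertible there. So $\psi\iota_n=2^n\iota_n$. Eigenvectors of $\psi$ with distinct eigenvalues are linearly independent in the vector space of maps $A^{(n)}\to\rA$. It follows that
\[
\iota_n=x_n=\frac1{n!}\,m^n\rD^n\iota_n .
\]
If $\mu_n:V^{\otimes n}\to A^{(n)}$ is the weight $n$ component of the product, this gives $\mu_n\varphi_n=n!$.

On the other hand, $\rD^2$ vanishes on $V$. The bialgebra axiom then shows that $\rD^nm^n$ restricts on $V^{\otimes n}$ to the sum of all permutations. The component of $\rD^n$ in $V^{\otimes n}$ vanishes on $A^{(j)}$ for $j\neq n$, so $\varphi_n\mu_n=\sum_{\sigma}\sigma$. Thus $\varphi_n$ is an isomorphism onto the image of the symmetriser.
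\end{proof}

\begin{proposition}\label{prop:cofree}
Let $V(1)$ be the object $V$ placed in weight one. The projection $A\to V(1)$ exhibits $A$ as the cofree coalgebra on $V(1)$ in $\Gr(\C)$.

Consequently, if $A$ and $A'$ have positive weights and $A^{(1)}\simeq A'^{(1)}$, there is an equivalence of coaugmented coalgebras $A\simeq A'$ compatible with the projections to weight one.
\end{proposition}

\begin{proof}
We apply the criterion for free commutative algebras~\cite[\S3.1.1, 3.1.3.1, 3.1.3.2]{HA} in $\Gr(\C)^\op$. It requires that
\[
A\longrightarrow\prod_{n\geq0}\bigl(V(1)^{\otimes n}\bigr)^{\h\Sigma_n}
\]
be an equivalence, and that this limit be preserved by the tensor product with any object.

Since $\C$ is $\Q$-linear, homotopy fixed points for $\Sigma_n$ are the image of the symmetriser. So the first condition is Lemma~\ref{lem:phi}. After tensoring with any object of $\Gr(\C)$, only finitely many factors of the product are non-zero in each weight. This gives the second condition.

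The last claim follows from the uniqueness of cofree coalgebras. The coaugmentations match because the space of coalgebra morphisms $\one\to A$ in $\Gr(\C)$ is $\Map(\one,V(1))$, which is contractible.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:mm}]
Clearly (a) implies (b). Theorem~\ref{thm:gr} shows that (b) implies (c), and Proposition~\ref{prop:sym} that (c) implies (d).

For a Hopf algebra $A$ with positive weights, consider
\[
p_A:\Prim A\longrightarrow\rA\longrightarrow A^{(1)} .
\]
If $A$ is an enveloping algebra, $p_A$ is an equivalence~[\ref{thm:gr}, \ref{prop:sym}]. In general, let $A'$ be the enveloping algebra of the abelian Lie algebra $A^{(1)}$. Then $A\simeq A'$ as coaugmented coalgebras, compatibly with the projections~[\ref{prop:cofree}]. Since $\Prim$ depends only on the coaugmented coalgebra, $p_A$ is again an equivalence.

Now assume (d), and let $c:A''=\U(\Prim A)\to A$ be the counit. Both sides have positive weights and $c$ commutes with $\psi$. So $c$ is the sum of maps $c^{(n)}$ between the pieces of weight $n$~[\ref{lem:weights}]. We have
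\[
c^{(1)}\circ p_{A''}=p_A\circ\Prim(c).
\]
The map $\Prim(c)$ is an equivalence because $\U$ is fully faithful. Hence so is $c^{(1)}$. As $c$ is a morphism of coalgebras, Lemma~\ref{lem:phi} identifies $c^{(n)}$ with $\Sym^n(c^{(1)})$. Therefore $c$ is an equivalence, which is (a).

Finally suppose that $\C$ is compactly generated. A morphism from a compact object to $\Sym V$ factors through finitely many summands, so (c) implies (e). Assume (e). For every compact $K$, the $\Q[t]$-module of maps $K\to\rA$ is $S$-torsion~[\ref{lem:adams}]. So every map $K\to S^{-1}\rA$ is null, and (d) holds.
\end{proof}

\begin{corollary}\label{cor:fibres}
\leavevmode
\begin{enumerate}
\item Over a field $k$ of characteristic zero, a Hopf algebra $A$ in $\D(k)$ is an enveloping algebra if and only if $\HH_\ast A$ is conilpotent, that is, primitively generated. In that case $\HH_\ast\Prim A$ is the space of primitives of $\HH_\ast A$.
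\item The property of being an enveloping algebra is detected by any jointly conservative family of symmetric monoidal functors that preserve colimits.
\item Over a commutative Noetherian $\Q$-algebra $R$, a Hopf algebra $A$ in $\D(R)$ is an enveloping algebra if and only if $\HH_\ast(A\otimes_R^{\mathrm L}\kappa)$ is primitively generated for every residue field $\kappa$ of $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item~1 is condition (e), together with the classical Milnor--Moore theorem and the formula $\HH_\ast\U(\g)=\Sym\HH_\ast\g$. Item~2 is clear for condition (d). Item~3 follows, since the residue fields of $R$ detect the zero object of $\D(R)$~\cite[Lemma 2.12]{Ne}.
\end{proof}

\section{The Cartier--Gabriel--Kostant theorem}

\standing{From now on, $k$ is algebraically closed of characteristic zero,\\ $\C=\D(k)$ and $\Cog=\Cog(\D(k))$.}

For a Hopf algebra $A$, let $\Gamma(A)$ be the group of grouplike elements of $\HH_0A$. Let $G(A)=\Map_{\Cog}(k,A)$ be the group of \emph{points} of $A$. The functor $G$ is right adjoint to $X\mapsto k[X]$, and both functors preserve finite products. The counit $k[G(A)]\to A$ gives Hurewicz maps $\pi_nG(A)\to\HH_nA$.

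\begin{theorem}\label{thm:cgk}
Let $A$ be a Hopf algebra, and set $\Gamma=\Gamma(A)$ and $\g=\Prim A$.
\begin{enumerate}
\item There is a natural morphism of Hopf algebras $A\to k[\Gamma]$, and its kernel is $\U(\g)$.
\item The Hurewicz maps give isomorphisms $\pi_0G(A)\cong\Gamma$ and $\pi_nG(A)\cong\HH_n\g$ for $n\geq1$.
\item As a coalgebra, $A\simeq k[\Gamma]\otimes\Sym\g$.
\end{enumerate}
\end{theorem}

\subsection{Components}

Recall that a graded cocommutative coalgebra over $k$ is the direct sum of its irreducible components. Each of them is conilpotent and contains exactly one grouplike element, which has degree zero. This decomposition lifts to coherent coalgebras.

\begin{lemma}\label{lem:summand}
Let $T$ be a coalgebra and let $E\subset\HH_\ast T$ be a direct summand as a graded coalgebra. There is a morphism of coalgebras $T_E\to T$ which induces the inclusion of $E$ on homology. For every coalgebra $D$, it identifies $\Map(D,T_E)$ with the components of $\Map(D,T)$ formed by the morphisms that send $\HH_\ast D$ into $E$.
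\end{lemma}

\begin{proof}
Let $e:T\to k$ be the map which is the counit on $E$ and zero on its complement. It is an idempotent for the convolution product.

View $T$ as a commutative algebra in the Ind-completion of $\D(k)^\op$, taken in a larger universe, and set $T_E=T[e^{-1}]$. Its underlying object is the image of multiplication by $e$. So it is a retract of $T$, it lies in $\D(k)^\op$, and its homology is $E$.

By the universal property of localisation, $\Map(D,T_E)$ consists of the components of those $f:D\to T$ for which $ef$ is invertible. An invertible idempotent is the unit of the convolution algebra, which is the counit of $D$. Finally, $ef$ is the counit exactly when $f$ sends $\HH_\ast D$ into $E$.
\end{proof}

If $\HH_\ast T=\bigoplus_sE_s$ as a graded coalgebra, then $\bigoplus_sT_{E_s}\to T$ is an equivalence, as one sees on homology.

\begin{lemma}\label{lem:discrete}
For a set $I$, the space $\Map(D,k[I])$ is equivalent to the set of morphisms of graded coalgebras $\HH_\ast D\to k[I]$.
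\end{lemma}

\begin{proof}
Such a morphism is the same as a decomposition $\HH_\ast D=\bigoplus_{i\in I}E_i$. By Lemma~\ref{lem:summand}, applied to $D$ and to $k[I]$, the space of coalgebra morphisms inducing it is $\prod_i\Map(D_{E_i},k)$. This space is contractible because $k$ is terminal.
\end{proof}

For $\gamma\in\Gamma$, let $A_\gamma$ be the summand of $A$ attached to the irreducible component of $\gamma$. We write $A^\circ=A_1$.

\begin{proof}[Proof of Theorem~\ref{thm:cgk}, item 1]
The counits of the irreducible components define a morphism of graded Hopf algebras $\HH_\ast A\to k[\Gamma]$. This gives morphisms of groups
\[
\Map(D,A)\longrightarrow\Hom(\HH_\ast D,\HH_\ast A)\longrightarrow\Hom(\HH_\ast D,k[\Gamma]),
\]
natural in $D$. By Lemma~\ref{lem:discrete} and the Yoneda lemma, they define a morphism of Hopf algebras $A\to k[\Gamma]$. Its kernel is $A^\circ$~[\ref{lem:summand}].

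The homology of $A^\circ$ is conilpotent, so $A^\circ\simeq\U(\Prim A^\circ)$~[\ref{cor:fibres}]. The homology of $\triv V$ is irreducible, so every coaugmented morphism $\triv V\to A$ factors uniquely through $A^\circ$. Hence $\Prim A^\circ\simeq\Prim A$.
\end{proof}

\subsection{Points of an enveloping algebra}

\begin{proposition}\label{prop:points}
The space $G(\U\g)$ is connected. For $n\geq1$, the Hurewicz map identifies $\pi_nG(\U\g)$ with $\HH_n\g\subset\HH_n\U\g$.
\end{proposition}

\begin{proof}
For $n\geq1$, the coaugmented coalgebra $k[S^n]$ has finite dimensional homology, so it is determined by its dual algebra. Spheres are formal, hence $k[S^n]\simeq\triv(k[n])$. By adjunction,
\[
\pi_nG(\U\g)=\pi_0\Map_\ast(k[S^n],\U\g)=\pi_0\Map(k[n],\Prim\U\g)=\HH_n\g,
\]
and this bijection is the Hurewicz map.

For connectedness, let $R:\D(k)\to\Cog$ be the right adjoint of the forgetful functor, and let $V$ be the complex underlying $\g$. Since $R$ preserves products and $V$ is a group for addition, $R(V)$ is a Hopf algebra. We have
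\[
\Map_\ast(\triv W,R(V))\simeq\Map(W,V),
\]
so $\Prim R(V)\simeq V$. By item~1 of Theorem~\ref{thm:cgk}, $R(V)^\circ$ is the enveloping algebra of a Lie algebra with underlying complex $V$. It is therefore equivalent to $\U\g$ as a coalgebra~[\ref{thm:gr}], and we may work with it instead.

Now $G(R(V))=\Map(k,V)$, and $G(R(V)^\circ)$ is the union of the components of those points whose class in $\HH_0R(V)$ is the unit~[\ref{lem:summand}]. The counit $R(V)\to V$ sends the class of a point $v:k\to V$ to $[v]\in\HH_0V$, and it sends the unit to zero. So only the component of $0$ occurs.
\end{proof}

\subsection{Complete Lie models}

We still have to lift grouplike classes to points. For this we need explicit models.

Let $\mathsf{C}_\infty$ be the minimal cofibrant resolution of the non-unital commutative operad. For a graded vector space $W$, let
\[
\widehat{\mathrm L}(s^{-1}W)=\prod_{n\geq1}\mathrm L_n(s^{-1}W)
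\]
be the free Lie algebra on its desuspension, completed for the length of brackets.

A $\mathsf{C}_\infty$-coalgebra structure on $W$ is a square-zero derivation $d=d_1+d_2+\cdots$ of degree $-1$ of this Lie algebra, where $d_j$ raises the length by $j-1$. No conilpotence is required. The part $d_1$ encodes the differential, and $d_2$ encodes the binary coproduct $w\mapsto\sum w'\otimes w''$ through
\begin{equation}\label{eq:cobar}
d_2(s^{-1}w)=-\frac12\sum(-1)^{|w'|}[s^{-1}w',s^{-1}w''] .
\end{equation}
Up to a shift, this dg Lie algebra is the complete cobar construction of~\cite{LL}. An \emph{$\infty$-morphism} is a morphism between such dg Lie algebras which preserves the length filtrations.

\begin{theorem}\label{thm:models}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Theorems B and C]{PRY}} The natural functor from $\mathsf{C}_\infty$-coalgebras to non-counital coalgebras in $\D(k)$ is a localisation at the quasi-isomorphisms.
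\item \textup{\cite[Theorem 11.1 and \S12.2]{LL}} An $\infty$-morphism induces a morphism in this localisation, which acts on homology as its linear part does.
\end{enumerate}
\end{theorem}

For item~2, the complete cobar functor $\mathrm C$ has a right adjoint $\mathrm C'$, and the unit of the adjunction is a quasi-isomorphism. An $\infty$-morphism thus gives a zigzag $W\to\mathrm{C}'\mathrm{C}W\to\mathrm{C}'\mathrm{C}W'\leftarrow W'$.

We recall the usual construction of minimal models.

\begin{lemma}\label{lem:minimal}
Every non-counital coalgebra in $\D(k)$ is presented by a $\mathsf{C}_\infty$-coalgebra with $d_1=0$.
\end{lemma}

\begin{proof}
Take any model $W$, and write $s^{-1}W=Z\oplus E\oplus d_1E$, where $d_1Z=0$ and $d_1$ is injective on $E$. Then $Z\oplus E\oplus dE$ is another space of free generators of the complete Lie algebra, because the change of generators is the identity on the associated graded.

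The closed ideal generated by $E$ and $dE$ is stable under $d$. The quotient is $\widehat{\mathrm L}(Z)$, with a differential that has no linear part. The projection is an $\infty$-morphism whose linear part is a quasi-isomorphism, so it induces an equivalence~[\ref{thm:models}].
\end{proof}

\subsection{Lifting grouplike classes}

For a graded coalgebra $E$ with a grouplike element $\gamma$, let $\mathcal L(E,\gamma)$ be Quillen's construction. It is the free Lie algebra $\bigoplus_n\mathrm L_n(s^{-1}\overline E)$ on the desuspended kernel of the counit. Its differential is given by~\eqref{eq:cobar} for the reduced coproduct
\[
w\longmapsto\Delta w-\gamma\otimes w-w\otimes\gamma ,
\]
and raises the length by one.

\begin{lemma}\label{lem:harrison}
For $\gamma\in\Gamma$, the homology of $\mathcal L(\HH_\ast A,\gamma)$ is concentrated in length one.
\end{lemma}

\begin{proof}
Write $E=\HH_\ast A$. Multiplication by $\gamma$ is an automorphism of the coalgebra $E$, so we may assume that $\gamma=1$. The irreducible component $E_1$ of $1$ is $\Sym\HH_\ast\g$, by item~1 of Theorem~\ref{thm:cgk}.

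The enveloping algebra of $\mathcal L(E,1)$ is the associative cobar construction, which computes $\mathrm{Cotor}^E(k,k)$. Since $E_1$ is a direct summand of $E$, its inclusion induces an isomorphism on $\mathrm{Cotor}$. In characteristic zero, a dg Lie algebra is a natural retract of its enveloping algebra, as a complex. So $\mathcal L(E_1,1)\to\mathcal L(E,1)$ is a quasi-isomorphism, and it preserves the length.

Finally, the homology of $\mathcal L(\Sym V,1)$ is $s^{-1}V$, in length one. This is the Koszul property of the commutative operad~\cite[Ch.~13]{LV}.
\end{proof}

\begin{proposition}\label{prop:lift}
Every $\gamma\in\Gamma$ is the class of a point of $A$.
\end{proposition}

\begin{proof}
A point of $A$ is a coaugmented morphism $k[S^0]\to A$. Equivalently, it is a morphism of non-counital coalgebras $k\to\rA$, where $k$ has the coproduct $1\mapsto1\otimes1$. The point has class $\gamma$ when this morphism sends $1$ to $\gamma-1$.

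The source is presented by $\widehat{\mathrm L}(a)$, with $da=-\frac12[a,a]$. The target is presented by $\widehat{\mathrm L}(s^{-1}\HH_\ast\rA)$ with $d=d_2+d_3+\cdots$, where $d_2$ encodes the reduced coproduct of $\HH_\ast A$~[\ref{lem:minimal}]. By Theorem~\ref{thm:models}, it is enough to find an element $x=x_1+x_2+\cdots$ of degree $-1$, with $x_n$ of length $n$, such that
\[
dx+\frac12[x,x]=0\qquad\text{and}\qquad x_1=s^{-1}(\gamma-1).
\]

Since $\gamma$ is grouplike, $d_2x_1+\frac12[x_1,x_1]=0$. Formula~\eqref{eq:cobar} shows that
\[
\partial=d_2+[x_1,-]
\]
is the differential of $\mathcal L(\HH_\ast A,\gamma)$.

Let $n\geq2$. Suppose that we have built $y=x_1+\dots+x_{n-1}$ so that $\theta=dy+\frac12[y,y]$ has no component of length at most $n$. This holds for $n=2$. The component of length $n+2$ of the Bianchi identity $d\theta+[y,\theta]=0$ is $\partial\theta_{n+1}=0$. By Lemma~\ref{lem:harrison}, there is an element $x_n$ of length $n$ and degree $-1$ with $\partial x_n=-\theta_{n+1}$.

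Replacing $y$ by $y+x_n$ replaces $\theta$ by
\[
\theta+dx_n+[y,x_n]+\frac12[x_n,x_n].
\]
As $2n>n+1$, its component of length $n+1$ is $\theta_{n+1}+\partial x_n=0$, and its shorter components still vanish. This completes the induction. The sum of the $x_n$ exists by completeness and solves the equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cgk}, items 2 and 3]
The homomorphism $\pi_0G(A)\to\Gamma$ is surjective~[\ref{prop:lift}]. The components that it sends to $1$ form the space $G(A^\circ)=G(\U\g)$~[\ref{lem:summand}]. Item~2 now follows from Proposition~\ref{prop:points}.

Multiplication by a point of class $\gamma$ is an automorphism of the coalgebra $A$, and it restricts to an equivalence $A^\circ\simeq A_\gamma$. Hence $A\simeq\bigoplus_\gamma A_\gamma\simeq k[\Gamma]\otimes\Sym\g$.
\end{proof}

\section{Classification}

\standing{In this section we fix a group $\Gamma$ and a Lie algebra $\g$ in $\D(k)$,\\ and we write $N=\U(\g)$.}

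\begin{theorem}\label{thm:classification}
There is a fibre sequence of pointed connected spaces
\[
\B G(N)\longrightarrow\B\!\Aut(\g)\longrightarrow\B\!\Out(\g),
\]
depending only on $\g$, with the following properties.
\begin{enumerate}
\item The space of Hopf algebras $A$ equipped with identifications $\Gamma(A)\cong\Gamma$ and $\Prim A\simeq\g$ is equivalent to $\Map_\ast(\B\Gamma,\B\!\Out(\g))$.
\item The pullback of $\B\!\Aut(\g)\to\B\!\Out(\g)$ along the classifying map of $A$ is $\B G(A)\to\B\Gamma$.
\end{enumerate}
\end{theorem}

A group object of $\Cog$ need not have a delooping in $\Cog$. We shall therefore deloop in presheaves.

\subsection{Hopf algebras as presheaves of groups}

Let $\mathcal X_0\subset\Cog$ be the full subcategory of the tensor powers $N^{\otimes n}$, for $n\geq0$. Let $\mathcal P$ be the $\infty$-category of presheaves of spaces on $\mathcal X_0$, and let $y:\Cog\to\mathcal P$ be the restricted Yoneda functor. Let $\mathcal X_1\subset\Cog$ be the full subcategory of direct sums of objects of $\mathcal X_0$. It is closed under finite products.

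\begin{lemma}\label{lem:yoneda}
The functor $y$ preserves limits and direct sums. It identifies $\mathcal X_1$ with the full subcategory of coproducts of representable presheaves.
\end{lemma}

\begin{proof}
The claim about limits is formal. An object $D$ of $\mathcal X_0$ has irreducible homology. So a morphism from $D$ to a direct sum factors through exactly one summand, in a unique way~[\ref{lem:summand}]. Thus $y$ preserves direct sums. For objects $D_i$ of $\mathcal X_0$, we get
\[
\Map\Bigl(\bigoplus_iD_i,T\Bigr)\simeq\prod_i(yT)(D_i)\simeq\Map\Bigl(y\bigoplus_iD_i,\,yT\Bigr).\qedhere
\]
\end{proof}

In particular $y\,k[\Gamma]$ is the constant presheaf $\Gamma$. By an \emph{extension} of $\Gamma$ by $yN$, we mean a morphism $E\to\Gamma$ of groups in $\mathcal P$ which is objectwise surjective on components, together with an identification of its kernel with $yN$.

\begin{lemma}\label{lem:extensions}
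The functor $y$ identifies the space of Hopf algebras in item~1 of Theorem~\ref{thm:classification} with the space of extensions of $\Gamma$ by $yN$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:cgk}, such a Hopf algebra $A$ lies in $\mathcal X_1$ and $yA$ is an extension. Conversely, let $E$ be an extension. Each fibre $E_\gamma$ has a section over the terminal object $k$ of $\mathcal X_0$, so it is a translate of $yN$. Hence $E$ is a coproduct of copies of $yN$, and $E\simeq yA$ for a unique Hopf algebra $A$ in $\mathcal X_1$~[\ref{lem:yoneda}].

The remaining data of the extension amount to an isomorphism $\Gamma(A)\cong\Gamma$ and an equivalence of Hopf algebras $A^\circ\simeq N$. Since $\U$ is fully faithful, the latter is the same as an equivalence $\Prim A\simeq\g$.
\end{proof}

\subsection{Delooping}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Groups in $\mathcal P$ are equivalent to pointed connected objects of $\mathcal P$, by objectwise delooping~\cite[7.2.2.11]{HTT}. Let $\B\!\Out(\g)$ be the component of $\B yN$ in the space of objects of $\mathcal P$.

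The component of $\B yN$ in the space of \emph{pointed} objects is the classifying space of
\[
\Aut(yN)\simeq\Aut(N)\simeq\Aut(\g).
\]
The fibre of the map that forgets the base point is the space of global sections $(\B yN)(k)=\B G(N)$. This is the required fibre sequence.

An extension $E$ is the same as an object $\B E$ over $\B\Gamma$, with an identification of its fibre with $\B yN$. By the equivalence $\mathcal P_{/\B\Gamma}\simeq\Fun(\B\Gamma,\mathcal P)$, this is a functor $F:\B\Gamma\to\mathcal P$ with an identification $F(\ast)\simeq\B yN$, and $\B E$ is the colimit of $F$. Such a functor is a pointed map $\B\Gamma\to\B\!\Out(\g)$. With Lemma~\ref{lem:extensions}, this proves item~1.

The pullback in item~2 is the colimit over $\B\Gamma$ of the spaces of global sections of $F$. Colimits of presheaves are computed objectwise, so it is $(\B E)(k)=\B G(A)$.
\end{proof}

\section{Strict Hopf algebras}

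A \emph{strict} Hopf algebra is a cocommutative Hopf algebra in the ordinary category of chain complexes. It defines a Hopf algebra in $\D(k)$. We now decide which Hopf algebras arise in this way.

\begin{theorem}\label{thm:strict}
Let $A$ be a Hopf algebra and $\Gamma=\Gamma(A)$. The following are equivalent:
\begin{enumerate}
\item[\textup{(a)}] $A$ is equivalent to a strict Hopf algebra;
\item[\textup{(b)}] $G(A)\to\Gamma$ has a section, as a morphism of groups in spaces;
\item[\textup{(c)}] $A\simeq\U(L)\rtimes k[\Gamma]$, where $L$ is a dg Lie algebra on which $\Gamma$ acts by automorphisms.
\end{enumerate}
\end{theorem}

\subsection{Grouplike cycles}

\begin{lemma}\label{lem:cycles}
In a strict Hopf algebra $A$, every grouplike homology class is represented by a unique grouplike cycle.
\end{lemma}

\begin{proof}
Forget the differential, and write $A=\bigoplus_gA_g$ as the sum of its irreducible components, indexed by the grouplike elements $g$. The complex $A$ is a dg module over the dual commutative dg algebra $A^\vee$, and each $A_g$ is cut out by an idempotent. Idempotents of a commutative dg algebra are cycles, so each $A_g$ is a subcomplex.

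Suppose that $dg=0$. Then $A_g$ is a conilpotent dg coalgebra. Its homology is conilpotent, and $[g]$ is its only grouplike element.

Suppose that $dg\neq0$. Choose $f\in A_g^\vee$ homogeneous with $f(dg)=1$. Then $u=df$ is a cycle of degree zero with $u(g)=\pm1$. It is invertible in $A_g^\vee$, since the graded coalgebra $A_g$ is conilpotent. Hence $1=d(fu^{-1})$ is a boundary, and the dg module $A_g$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Clearly (c) implies (a). If $A$ is strict, its grouplike cycles form a group, which is isomorphic to $\Gamma$ by Lemma~\ref{lem:cycles}. This gives a morphism of strict Hopf algebras $k[\Gamma]\to A$. Its adjoint $\Gamma\to G(A)$ is a section, so (a) implies (b).

Assume (b), and let $\g=\Prim A$. By Theorem~\ref{thm:classification}, the classifying map of $A$ lifts to a pointed map $\B\Gamma\to\B\!\Aut(\g)$. So $\Gamma$ acts on $\g$, and $\B yA$ is the pointed object of homotopy orbits $(\B y\U\g)_{\h\Gamma}$.

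The model category of dg Lie algebras is combinatorial. The action is therefore presented by a dg Lie algebra $L$ with a strict action of $\Gamma$~\cite[1.3.4.25]{HA}. Let $A'=\U(L)\rtimes k[\Gamma]$.

The nerve $[q]\mapsto\U(L)^{\otimes q}$ of the group $\U(L)$ is a simplicial dg coalgebra with an action of $\Gamma$. The bar construction of this action is the bisimplicial dg coalgebra
\[
([p],[q])\longmapsto k[\Gamma^p]\otimes\U(L)^{\otimes q}.
\]
As for any semi-direct product of groups, its diagonal is the nerve of $A'$. The functor $y$ preserves the direct sums and the tensor products which appear here~[\ref{lem:yoneda}]. Taking colimits and using item~3 of Theorem~\ref{thm:gr}, we obtain equivalences of pointed objects
\[
\B yA'\simeq(\B y\U\g)_{\h\Gamma}\simeq\B yA .
\]
So $yA'\simeq yA$ as groups, and $A'\simeq A$ as Hopf algebras~[\ref{lem:yoneda}].
\end{proof}

\begin{corollary}
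The conditions of Theorem~\ref{thm:strict} hold as soon as
\[
\HH^{n+2}(\Gamma,\HH_n\Prim A)=0\qquad\text{for all }n\geq1 .
\]
This is the case if $\HH_\ast A$ has no non-zero primitive element of positive degree, if $\Gamma$ is finite, or if $\Gamma$ has rational cohomological dimension at most two.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:cgk}, $\pi_{n+1}\B G(A)=\HH_n\Prim A$ for $n\geq1$. So the displayed groups contain the successive obstructions to a section of the Postnikov tower of $\B G(A)\to\B\Gamma$. The fibre of this map is connected, so a section can be made pointed.
\end{proof}

\subsection{A counter-example}\label{sec:counter}

Let $X$ be the homotopy fibre of the map $(S^1)^3\to K(\Z,3)$ given by a generator of $\HH^3((S^1)^3,\Z)$. Then $\pi_1X=\Z^3$ acts trivially on $\pi_2X=\Z$, and the Postnikov invariant generates $\HH^3(\Z^3,\Z)$.

\begin{proposition}
The Hopf algebra $A=k[\Omega X]$ is not equivalent to a strict one, and the extension $\U(\Prim A)\to A\to k[\Z^3]$ does not split.
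\end{proposition}

\begin{proof}
As a space, $\Omega X\simeq\Z^3\times S^1$. So $\Gamma(A)=\Z^3$, and the homology of $\Prim A$ is spanned by the fundamental class $x$ of the circle.

The unit $\Omega X\to G(A)$ deloops to a map $X\to\B G(A)$. By Theorem~\ref{thm:cgk}, this map is an isomorphism on $\pi_1$, and on $\pi_2$ it is the inclusion $\Z\to kx$. The action of $\Z^3$ on $kx$ is conjugation in $\HH_\ast A$, which is trivial.

By naturality, the Postnikov invariant of $\B G(A)$ is the image of a generator under $\HH^3(\Z^3,\Z)\to\HH^3(\Z^3,k)$. It is not zero, so $G(A)\to\Z^3$ has no section. The first claim follows from Theorem~\ref{thm:strict}. The second follows because a section $k[\Z^3]\to A$ would be adjoint to a section of $G(A)\to\Z^3$.
\end{proof}

\paragraph{Summary}
Over an algebraically closed field of characteristic zero, the two theories compare as follows.

\begin{center}
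\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
 & discrete & homotopy coherent\\
\hline
Image of $\U$ & $A$ is conilpotent & $\HH_\ast A$ is conilpotent\\
\hline
Points & $\Gamma$ & $\pi_0=\Gamma$ and $\pi_n=\HH_n\g$\\
\hline
Classified by & $\Gamma\to\Aut(\g)$ & $\B\Gamma\to\B\!\Out(\g)$\\
\hline
Semi-direct product & always & if and only if $A$ has a strict model\\
\hline
\end{tabular}
\end{center}

\end{document}
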